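\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title{Degree Bounds for Discrete Statistical Models\\
with Rational Maximum Likelihood Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
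A discrete statistical model has a rational maximum likelihood estimator exactly when it is
the image of a Horn map. We prove that, on $n+1$ states, this map has degree at most
$(n+1)^9$, whatever the dimension of the model. Hence the models in a given simplex form
finitely many families, each indexed by an open convex polytope. This answers a question of
Duarte, Marigliano and Sturmfels. For a class of $d$-dimensional models that contains all
staged trees we prove the sharp bound $2n-d$. For arbitrary curves we obtain $O(n^2\log n)$.
\end{abstract}

\section{Introduction}

Let $\Delta_n$ be the open simplex of positive probability distributions $p=(p_0,\ldots,p_n)$.
A \emph{model} is a subset $\M\subset\Delta_n$. Its \emph{maximum likelihood estimator} (MLE)
sends a data vector $u\in\RR^{n+1}_{>0}$ to the point $\Phi(u)\in\M$ that maximizes
$\sum_j u_j\log p_j$. We say that $\M$ has \emph{rational MLE} if the coordinates of $\Phi$
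are rational functions of $u$. We then write $\deg\Phi$ for the degree of their least common
denominator. This article is about the following question:

\emph{How large can a rational MLE be, given only the number of states?}

For a first example, take the curve in $\Delta_2$ with points $(s^3,3st,t^3)$, where $s+t=1$.
Its MLE is obtained by substituting
\[
\hat s=\frac{3u_0+u_1}{3u_0+2u_1+3u_2},\qquad \hat t=\frac{u_1+3u_2}{3u_0+2u_1+3u_2}.
\]
Thus $\deg\Phi=3$. A single linear form appears in the denominator, but in general there can be many.

Huh \cite{Huh} showed that a variety of maximum likelihood degree one has a Horn uniformization
in the sense of Kapranov \cite{Kap}. Duarte, Marigliano and Sturmfels \cite{DMS} deduced a
characterization of the models with rational MLE. Each is given by an integer matrix with $n+1$
columns, its Horn matrix. Their theorem limits neither the number of rows nor the size of the
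entries. They asked whether there are finitely many models for fixed $n$, and whether the degree
and the number of ideal generators are bounded in terms of $n$ \cite[Section~5]{DMS}.

Answers are known for curves that are parametrized by monomials in $t$ and $1-t$. Bik and
Marigliano \cite{BiM} organized these into families and proved that their degree is at most
$2n-1$ when $n\le4$. Am\'endola, Nguyen and Oldekop \cite{ANO} obtained this for all $n$ from a
theorem of D'Angelo, Kos and Riehl \cite{DKR}. Not every curve with rational MLE has such a
parametrization, as we explain in Section~\ref{sec:curves}. In higher dimensions, work has
concentrated on special families, such as toric models \cite{DDPS,DLL}. We know of no earlier
bound that covers all curves, or all models of some dimension $d\ge2$.

Our main result (Theorem~\ref{thm:main}) strengthens the characterization in \cite{DMS} to a
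finite one. It bounds the Horn matrix by a polynomial in $n$, in all dimensions and with no
hypothesis on the model. It is stated in Section~\ref{sec:main}. In Section~\ref{sec:florets} we
prove the sharp bound $\deg\Phi\le 2n-d$ for a class that includes staged trees and the curves
of \cite{BiM,ANO}. The main theorem is proved in Section~\ref{sec:proof}. An inequality of
Brownawell and Masser shows that the row space of a Horn matrix has a basis of small rows. These
rows yield curves of small degree on the model, and we count all rows by restricting to those
curves. Section~\ref{sec:curves} treats one-dimensional models. We do not know whether $2n-d$
is a bound for all models, and we end with that problem.

\section{How to be Bounded}\label{sec:main}

We state the main result first and define its terms afterwards.

\begin{theorem}\label{thm:main}
Let $\M\subset\Delta_n$ be a model of dimension $d$ with MLE $\Phi$. The following are equivalent:
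\begin{itemize}
\item[(1)] The model $\M$ has {\bf rational MLE}.
\item[(2)] The model $\M$ is the image of the Horn map $\varphi$ of a minimal Horn pair
$(H,\lambda)$ of {\bf polynomial size}: the number $m$ of rows of $H$ and the degree of
$\varphi$ satisfy
\[
m\,\le\,2d\,(n+1)^6\qquad\text{and}\qquad \deg\varphi\,\le\, d\,(n+1)^8 .
\]
\item[(3)] The model $\M$ is the image of the Horn map $\varphi$ of a pair $(H,\lambda)$, where
$H$ belongs to the {\bf finite list} $\mathcal H_n$ and $\lambda$ lies in the open polytope
$\Lambda_H$.
\end{itemize}
If these conditions hold, then $\Phi=\varphi$.
\end{theorem}

Let $H=(h_{ij})$ be an integer $m\times(n+1)$ matrix whose rows add up to zero. We identify the
$i$th row with the linear form $\ell_i(u)=\sum_{j=0}^n h_{ij}u_j$. For $\lambda\in\RR^{n+1}$ we set
\begin{equation}\label{eq:horn}
\varphi_j(u)\,=\,\lambda_j\prod_{i=1}^m\ell_i(u)^{h_{ij}}\qquad\text{for } j=0,\ldots,n.
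\end{equation}
We call $(H,\lambda)$ a \emph{Horn pair} if the $\varphi_j$ are defined and positive on
$\RR^{n+1}_{>0}$ and
\begin{equation}\label{eq:sum}
\varphi_0+\varphi_1+\cdots+\varphi_n\,=\,1 .
\end{equation}
Its \emph{Horn map} is $\varphi=(\varphi_0,\ldots,\varphi_n):\RR^{n+1}_{>0}\to\Delta_n$. The pair
is \emph{minimal} if the rows of $H$ are nonzero and pairwise non-proportional. We use the
following results from \cite{DMS}.

\begin{proposition}[{\cite[Theorem 1, Lemma 3, Proposition 23]{DMS}}]\label{prop:dms}
A model has rational MLE if and only if it is the image of the Horn map of a minimal Horn pair.
In that case the Horn map is the MLE. In each row of a minimal Horn pair, all nonzero entries
have the same sign.
\end{proposition}

We may therefore speak of \emph{positive rows} and \emph{negative rows}. The least common
denominator of the $\varphi_j$ has degree
\begin{equation}\label{eq:deg}
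\deg\varphi\,=\sum_{\ell_i\ \mathrm{negative}}\ \max_j|h_{ij}| .
\end{equation}
Since each column sums to zero, every entry of $H$ is at most $\deg\varphi$ in absolute value.

\begin{example}\label{ex:two}
Let $n=3$ and $d=2$. The surface $(s^3x,\,s^3y,\,3st,\,t^3)$, where $s+t=x+y=1$, has the minimal
Horn pair
\[
H=\begin{pmatrix}3&3&1&0\\0&0&1&3\\-3&-3&-2&-3\\1&0&0&0\\0&1&0&0\\-1&-1&0&0\end{pmatrix},
\qquad \lambda=(1,1,3,-1).
\]
Here $m=6$ and $\deg\varphi=3+1=4$. The rows form two blocks of three, each with sum zero and
rank two. Lemma~\ref{lem:blocks} gives a decomposition of this kind for every Horn pair.
\end{example}

We come to part (3). Let $H$ be an integer matrix with $n+1$ columns whose rows are nonzero,
pairwise non-proportional, each of one sign, and add up to zero. Define $\Lambda_H$ to be the
set of $\lambda$ for which $(H,\lambda)$ is a Horn pair. The identity (\ref{eq:sum}) is a system
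of linear equations in $\lambda$ with rational coefficients. The sign of $\varphi_j$ is constant
on $\RR^{n+1}_{>0}$, so positivity is the linear condition $\varphi_j(1,\ldots,1)>0$. These
$n+1$ numbers sum to one. Hence $\Lambda_H$ is either empty or the relative interior of a
rational polytope.

The list $\mathcal H_n$ consists of those $H$ that have at most $2(n+1)^7$ rows, have entries of
absolute value at most $(n+1)^9$, and satisfy $\Lambda_H\ne\emptyset$. It is finite, and in
principle it can be computed by linear programming.

\begin{example}
The polytope $\Lambda_H$ need not be a point. For $0<c<1$, the curves
\[
\bigl(cs^2,\ (1+c)st,\ t^2,\ (1-c)s\bigr)\in\Delta_3,\qquad s+t=1,
\]
all have the same Horn matrix. Families like this were found in \cite{BiM}. They show that the
finiteness question in \cite{DMS} must be understood up to rescaling the coordinates.
\end{example}

With that understanding, the questions in \cite{DMS} have affirmative answers. We write $\deg\M$
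for the degree of the Zariski closure of $\M$ in $\PP^n$.

\begin{corollary}\label{cor:finite}
Up to rescaling the coordinates, only finitely many varieties in $\PP^n$ are closures of models
with rational MLE. In particular, their numbers of ideal generators are bounded in terms of $n$.
The largest value of $\deg\M$ lies between $3^{\lfloor n/2\rfloor}$ and $(n+1)^{9n}$.
\end{corollary}

\section{Floret Models}\label{sec:florets}

Many familiar models are built from several dice, each of which may be thrown repeatedly. As
for staged trees, we call the set of parameters of one die a \emph{floret}.

\begin{definition}
Let $\Theta=\prod_f\Delta_{k_f}$ be a product of open simplices with $k_f\ge1$. Its coordinates
$s_i$ are partitioned into florets $f$ of size $k_f+1$. A \emph{floret model} is the image of a map
\[
\Theta\to\Delta_n,\qquad p_j=w_j\prod_i s_i^{\mu_{ij}}\quad\text{with } w_j>0,\ \mu_{ij}\in\NN,
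\]
in which every parameter $s_i$ occurs.
\end{definition}

This class contains staged tree models, and hence Bayesian networks and decomposable graphical
models \cite[Section 3]{DMS}. It also contains the multinomial models. The case
$\Theta=\Delta_1$ gives the curves in \cite{BiM,ANO}.

The likelihood function is a product over the florets. So, as in \cite[Proposition 11]{DMS}, its
unique maximizer on $\Theta$ is
\begin{equation}\label{eq:shat}
\hat s_i\,=\,\frac{\sum_j\mu_{ij}u_j}{\sum_{l\in f}\sum_j\mu_{lj}u_j}\qquad\text{for } i\in f .
\end{equation}
Thus the MLE is rational. For the data $u=p(s)$ the maximizer is $s$ itself. Hence
(\ref{eq:shat}) inverts the parametrization, and the model has dimension $d=\sum_fk_f$.

\begin{theorem}\label{thm:floret}
Every floret model of dimension $d\ge1$ in $\Delta_n$ satisfies $\deg\Phi\le2n-d$. This bound is
attained whenever $n\ge2d$.
\end{theorem}

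The proof combines two published results.
\begin{itemize}
\item[(A)] (\cite[Theorem 1.1]{LeP}; the case $k=1$ is from \cite{DKR}.) Consider a polynomial
of degree $D\ge1$ in $k+1$ variables with $N$ terms, all with positive coefficients. Suppose it
equals $1$ whenever the variables sum to $1$. Then $D\le2N-3$ if $k=1$, and $D\le(N-1)/k$ if
$k\ge2$.
\item[(B)] (The splitting theorem of Lovitz and Petrov \cite{LoP}.) Let $E$ be a finite
multiset of at least two nonzero product tensors in $\bigotimes_fV_f$, whose factors span each
$V_f$. Suppose that $E$ has no partition into two nonempty parts whose spans meet only in $0$.
Then $\dim\operatorname{span}E\ge1+\sum_f(\dim V_f-1)$.
\end{itemize}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:floret}]
Let $x_{jf}=\prod_{i\in f}s_i^{\mu_{ij}}$, and let $D_f$ be the largest degree of these
monomials for fixed $f$. By (\ref{eq:shat}) we have $\deg\Phi\le\sum_fD_f$. Let $V_f$ be the
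space of functions on $\Delta_{k_f}$ spanned by $x_{0f},\ldots,x_{nf}$, and write
$\dim V_f=n_f+1$.

Fix the parameters outside $f$ in the identity $\sum_jp_j=1$. This shows that the polytope
$\{c\in\RR^{n+1}_{\ge0}:\sum_jc_jx_{jf}=1\}$ contains a strictly positive point. In particular,
$1\in V_f$. Pick an index $j$ with $\deg x_{jf}=D_f$ and a vertex $c$ with $c_j>0$. (This is the
passage to a fundamental model in \cite{BiM}.) The functions in the support of a vertex are
linearly independent, so there are at most $n_f+1$ of them. By (A), we get $D_f\le2n_f-1$ if
$k_f=1$, and $1\le D_f\le n_f/k_f$ if $k_f\ge2$. In both cases
\[
D_f\,\le\,2n_f-k_f .
\]

Now regard the $n+2$ functions $1,p_0,\ldots,p_n$ on $\Theta$ as product tensors in
$\bigotimes_fV_f$. They span a space of dimension at most $n+1$. Suppose they could be
partitioned as in (B). Then the relation $\sum_jp_j-1=0$ would split into two relations. One of
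these would be a vanishing sum of positive functions, which is absurd. So (B) gives
$\sum_fn_f\le n$. We conclude that $\deg\Phi\le\sum_f(2n_f-k_f)\le2n-d$.
\end{proof}

The next example completes the proof of Theorem~\ref{thm:floret}. It also gives the lower bound
in Corollary~\ref{cor:finite}.

\begin{example}\label{ex:nested}
D'Angelo \cite{DA} showed that the following $k+1$ monomials sum to one when $s+t=1$
(see also \cite[Section 5]{ANO}):
\[
s^{2k-1}\qquad\text{and}\qquad
\frac{2k-1}{2i+1}\binom{k+i-1}{2i}\,s^{k-i-1}t^{2i+1}\quad\text{for } i=0,\ldots,k-1 .
\]
They define a curve $\mathcal C_k\subset\Delta_k$ of degree $2k-1$. Given a model $\mathcal N$
with points $q$, we form a new model $\mathcal C_k\triangleleft\mathcal N$ by replacing the
coordinate $s^{2k-1}$ with the coordinates $s^{2k-1}q_j$. For $n\ge2d$, write
$n=k_1+\cdots+k_d$ with all $k_\alpha\ge2$. Then
\[
\M\,=\,\mathcal C_{k_1}\triangleleft(\mathcal C_{k_2}\triangleleft(\cdots\triangleleft\mathcal C_{k_d}))
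\]
is a floret model of dimension $d$ in $\Delta_n$, with florets $\{s_\alpha,t_\alpha\}$.

Let $J_\alpha$ be the set of states that involve the $\alpha$th floret, and let $J_{d+1}$
consist of the one state that involves no $t_\alpha$. Then
$J_1\supsetneq\cdots\supsetneq J_{d+1}$. The $\alpha$th denominator in (\ref{eq:shat}) has
support $J_\alpha$. The numerator of $\hat s_\alpha$ has support strictly between
$J_{\alpha+1}$ and $J_\alpha$. The numerator of $\hat t_\alpha$ has support
$J_\alpha\setminus J_{\alpha+1}$. So the denominators are pairwise non-proportional, and none
is proportional to a numerator. Therefore $\deg\Phi=\sum_\alpha(2k_\alpha-1)=2n-d$.

We also have $\deg(\mathcal C_k\triangleleft\mathcal N)=(2k-1)\deg\mathcal N$. To see this, take
the product of the affine cones over the closures of $\mathcal C_k$ and $\mathcal N$, and cut it
with the hyperplane $p_0=\sum_jq_j$, where $p_0$ is the coordinate $s^{2k-1}$. The locus
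$p_0=0$ has codimension one in this section. Its complement is the product of $\CC^*$ with open
subsets of the two closures. Hence the section is irreducible and generically reduced, and it is
the cone over the closure of $\mathcal C_k\triangleleft\mathcal N$. It follows that
$\deg\M=\prod_\alpha(2k_\alpha-1)$. For $d=\lfloor n/2\rfloor$ this is at least
$3^{\lfloor n/2\rfloor}$.
\end{example}

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section, $(H,\lambda)$ is a minimal Horn pair with $m>0$ rows, and $d$ is the
dimension of the image of $\varphi$. We abbreviate
\[
W=\binom{n+1}{2},\qquad A=2(n+1)W=n(n+1)^2,\qquad \|\ell_i\|=\sum_{j=0}^n|h_{ij}| .
\]
We need the following inequality of Brownawell and Masser \cite[Theorem B]{BrM}; see also
Voloch \cite{Vol}. Let $g_0,\ldots,g_n\in\CC(t)$ satisfy $g_0+\cdots+g_n=1$, and suppose that no
nonempty subsum of the $g_j$ vanishes. Let $S\subset\PP^1$ be a finite set that contains all
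their zeros and poles. Then
\begin{equation}\label{eq:BM}
\sum_{a\in\PP^1}\max\{0,-\ord_ag_0,\ldots,-\ord_ag_n\}\,\le\,W\cdot\max\{0,|S|-2\}.
\end{equation}
The left-hand side is at least the degree of each $g_j$. We apply (\ref{eq:BM}) to
$g_j(t)=\varphi_j(u+tx)$, where $u\in\RR^{n+1}_{>0}$ and $x\in\RR^{n+1}$. No subsum vanishes,
because all $g_j(0)$ are positive.

\begin{lemma}\label{lem:small}
We have $\deg\varphi\le W(m-2)$. Moreover, the row space of $H$ has a basis consisting of rows
$\ell_i$ with $\|\ell_i\|\le A$.
\end{lemma}

\begin{proof}
Let $U$ be a proper subspace of the row space, and let $I$ index the rows that are not in $U$.
Choose $x$ such that all forms in $U$ vanish at $x$, but $\ell_i(x)\ne0$ for $i\in I$. The
linear forms $\ell_i/\ell_i(x)$ for $i\in I$ are distinct. So we can choose a positive $u$ for
which the numbers $t_i=-\ell_i(u)/\ell_i(x)$ are distinct. The rows in $U$ are nonzero constants
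on the line $u+tx$. Hence $g_j$ has order $h_{ij}$ at $t_i$ for $i\in I$, and it has no other
zeros or poles, except possibly at $\infty$.

Suppose first that $U=0$. Then $g_j$ has order $-\sum_ih_{ij}=0$ at $\infty$, so we may take
$|S|=m$. The left-hand side of (\ref{eq:BM}) equals (\ref{eq:deg}). As $m\ge3$ by minimality,
this proves the first assertion.

For arbitrary $U$ we may take $|S|=|I|+1$. The zeros and poles of $g_j$, counted with
multiplicity, number $2\deg g_j$. Therefore
\[
\sum_{i\in I}|h_{ij}|\,\le\,2\deg g_j\,\le\,2W(|I|-1).
\]
Summing over $j$ gives $\sum_{i\in I}\|\ell_i\|\le A(|I|-1)$. So some row outside $U$ has
$\|\ell_i\|\le A$. Thus the rows with $\|\ell_i\|\le A$ lie in no proper subspace of the row
space.
\end{proof}

It remains to bound $m$. We view the rows as vectors in $\RR^{n+1}$. The Jacobian matrix of
$\log\varphi$ is then the symmetric matrix
\[
G(u)\,=\,\sum_{i=1}^m\frac{\ell_i\,\ell_i^{T}}{\ell_i(u)} .
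\]
It has rank $d$ for general $u$. Its kernel contains $\ker H$. It also contains $u$, because
$G(u)u=\sum_i\ell_i=0$. Hence $H$ has rank at least $d+1$. We call the pair \emph{primitive} if
$H$ has rank exactly $d+1$.

The next lemma reduces our task to primitive pairs. It is a version for Horn pairs of the
description of dual defective toric varieties in \cite{CC,FI}. The rank formula in it is
related to Lov\'asz's theorem on Dilworth truncations \cite{Lov}. We give a direct proof.

\begin{lemma}\label{lem:blocks}
The rows of $H$ can be partitioned into submatrices $H_\alpha$ with the following properties.
Each $H_\alpha$ is the matrix of a primitive minimal Horn pair on $n+1$ states. The dimensions
$d_\alpha$ of the corresponding models satisfy $d_\alpha\ge1$ and $\sum_\alpha d_\alpha=d$.
\end{lemma}

\begin{proof}
We work on a small open set of general positive vectors $u$, on which all ranks that occur below
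are constant. Let $T(u)$ be the image of $G(u)$, and let $K(u)=T(u)^\perp$ be its kernel. Locally,
$\log\varphi$ is a submersion onto a $d$-dimensional manifold, with tangent spaces $T(u)$. So $K$
is constant along the local fiber through $u$. Each point $u'$ of that fiber lies in
$K(u')=K(u)$. The fiber and $K(u)$ have the same dimension. Hence the rational functions
$\varphi_j$ are constant on the linear space $K(u)$.

We put two rows in the same block $H_\alpha$ if their restrictions to $K(u)$ are proportional.
By unique factorization, the constancy of the $\varphi_j$ on $K(u)$ implies that the rows in
each block add up to zero. Let $R_\alpha$ be the row space of $H_\alpha$, and set
$d_\alpha=\dim R_\alpha-1$. We have $d_\alpha\ge1$ by minimality. Let $\rho_\alpha$ be the
restriction of $\ell_i/\ell_i(u)$ to $K(u)$, for any row $\ell_i$ of $H_\alpha$. The forms
$\rho_\alpha$ are distinct, and
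\begin{equation}\label{eq:restrict}
\xi|_{K(u)}\,=\,\xi(u)\,\rho_\alpha\qquad\text{for all }\xi\in R_\alpha .
\end{equation}
Let $T_\alpha(u)=\{\xi\in R_\alpha:\xi(u)=0\}$. This space has dimension $d_\alpha$, and it lies
in $T(u)$ by (\ref{eq:restrict}). Write $G=\sum_\alpha G_\alpha$ according to the blocks. Since
$G_\alpha(u)u=0$, the image of $G_\alpha(u)$ lies in $T_\alpha(u)$. Hence
$T(u)=\sum_\alpha T_\alpha(u)$.

We show that this sum is direct. If not, let $J$ be a minimal set of blocks whose sum is not
direct. Then $|J|\ge2$. There are nonzero vectors $\xi_\alpha\in T_\alpha(u)$ for $\alpha\in J$,
depending analytically on $u$, with $\sum_{\alpha\in J}\xi_\alpha=0$. Let
$\xi'_\alpha\in R_\alpha$ be their derivatives in a direction $x$. Then $\sum\xi'_\alpha=0$.
Differentiating $\xi_\alpha(u)=0$ gives $\xi'_\alpha(u)=-\xi_\alpha(x)$. For $y\in K(u)$ we now
get from (\ref{eq:restrict}) that
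\[
0\,=\,\sum_{\alpha\in J}\xi'_\alpha(y)\,=\,-\sum_{\alpha\in J}\rho_\alpha(y)\,\xi_\alpha(x).
\]
As $x$ was arbitrary, $\sum_{\alpha\in J}\rho_\alpha(y)\xi_\alpha=0$. By the minimality of $J$,
this relation is a multiple of $\sum\xi_\alpha=0$. So the $\rho_\alpha$ with $\alpha\in J$
coincide, which is a contradiction. Thus $d=\sum_\alpha d_\alpha$, and $G_\alpha(u)$ has rank
$d_\alpha$.

Let $\pi_\alpha(u)\in\PP^{d_\alpha}$ be the point given by the vector $H_\alpha u$. The
differential of $\pi_\alpha$ has kernel $T_\alpha(u)^\perp$. So the map $(\pi_\alpha)_\alpha$
into $\prod_\alpha\PP^{d_\alpha}$ has rank $d$, and it is dominant. Let $\psi_{\alpha j}$ be the
product of the factors $\ell_i^{h_{ij}}$ over the rows of $H_\alpha$. It is a function of
$\pi_\alpha$. Therefore the identity $\sum_j\lambda_j\prod_\alpha\psi_{\alpha j}=1$ holds on all
of $\prod_\alpha\PP^{d_\alpha}$. Fix a positive vector $u^0$ and set
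$\lambda^\alpha_j=\lambda_j\prod_{\beta\ne\alpha}\psi_{\beta j}(u^0)$. Then
$\sum_j\lambda^\alpha_j\psi_{\alpha j}=1$. The summands are positive at $u^0$, and hence on
$\RR^{n+1}_{>0}$. So $(H_\alpha,\lambda^\alpha)$ is a minimal Horn pair. Its model has dimension
$d_\alpha$, the rank of $G_\alpha(u)$, so the pair is primitive.
\end{proof}

For a primitive pair and general $u$, the kernel of $G(u)$ is spanned by $\ker H$ and $u$.
Differentiating (\ref{eq:sum}) gives $G(u)\varphi(u)=0$. Hence there is a rational function $\mu$
with
\begin{equation}\label{eq:gauss}
H\varphi(u)\,=\,\mu(u)\cdot Hu .
\end{equation}
It is positive on $\RR^{n+1}_{>0}$. Equation (\ref{eq:gauss}) expresses Kapranov's observation
\cite{Kap} that the logarithmic Gauss map inverts the Horn uniformization. The following
proposition is the main step.

\begin{proposition}\label{prop:rows}
A primitive minimal Horn pair has at most $1+d\,(2A^2+4A)$ rows.
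\end{proposition}

\begin{proof}
Let $r=d+1$. By Lemma~\ref{lem:small} we may assume that $\ell_1,\ldots,\ell_r$ form a basis of
the row space, with $\|\ell_k\|\le A$. Let $E$ be the $r\times(n+1)$ matrix with entries
$|h_{kj}|$. It has the same row space as $H$. Hence $\ell_i(u)=L_i(Eu)$ for pairwise
non-proportional linear forms $L_1,\ldots,L_m$ on $\CC^r$.

For each nonzero $a\in\ZZ^m$, the function $\prod_i\ell_i^{a_i}$ is not constant. There are only
countably many such $a$. So we can fix a positive vector $u^0$ at which none of these functions
has a critical point, and at which $G$ has rank $d$. We define polynomials in
$z=(z_1,\ldots,z_r)$ by
\[
q_j=\varphi_j(u^0)\prod_{k=1}^rz_k^{|h_{kj}|},\qquad f=\sum_{j=0}^nq_j,\qquad F_i=\ell_i(q).
\]
Set $g=Eq$ and $N=E\diag(q)E^T$. Then $g$ is the gradient and $N$ is the Hessian of $f$ in the
coordinates $\log z_k$, and $F_i=L_i(g)$. Finally, let
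\[
B\,=\,\det\begin{pmatrix}N&g\\ g^T&f-1\end{pmatrix}.
\]
This matrix equals $\tilde E\diag(q_0,\ldots,q_n,-1)\tilde E^T$, where $\tilde E$ is obtained
from $E$ by appending a zero column and then a row of ones. By the Cauchy--Binet formula, $B$ is
a linear combination of products of distinct $q_j$. Hence both $f$ and $B$ have degree at most
$A$ in each variable $z_k$. At the point $\one=(1,\ldots,1)$ we have $f=1$, the vector $g$ is
positive, and $N$ is positive definite. So $B(\one)=-\det N\cdot g^TN^{-1}g\ne0$.

The hypersurface $\{f=1\}$ in $(\CC^*)^r$ is smooth at $\one$. Let $Z$ be its irreducible
component through $\one$. For complex $u$ near $u^0$, the vector
$\log\varphi(u)-\log\varphi(u^0)$ is a linear combination of the rows of $H$. Therefore
$\varphi(u)=q(z(u))$ for a holomorphic map $z(u)$ with $z(u^0)=\one$. This map has rank $d$ and
satisfies $f(z(u))=1$. So it covers a neighborhood of $\one$ in $Z$. By (\ref{eq:gauss}),
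\begin{equation}\label{eq:F}
F_i(z(u))\,=\,\mu(u)\,\ell_i(u).
\end{equation}
Since the columns of $H$ sum to zero, the next identity holds near $\one$ in $Z$, and hence as an
identity of rational functions on $Z$:
\begin{equation}\label{eq:fixed}
q_j\,=\,\lambda_j\prod_{i=1}^mL_i(g)^{h_{ij}} .
\end{equation}

\begin{claim}
If $z^*\in Z$ and $B(z^*)\ne0$, then $F_i(z^*)\ne0$ for all $i$.
\end{claim}

\begin{proof}[Proof of Claim]
Consider the map $(z,c)\mapsto(c\,g(z),f(z))$ from $(\CC^*)^r\times\CC$ to $\CC^r\times\CC$. In
the coordinates $(\log z,c)$, its Jacobian determinant at $(z^*,1)$ is $B(z^*)$. So it is
biholomorphic near that point. It follows that $\{f=1\}$ is smooth at $z^*$, hence equal to $Z$
there, and that $x=c\,g(z)$ is a system of local coordinates on $Z\times\CC$ at $(z^*,1)$. In
these coordinates, (\ref{eq:fixed}) reads $q_j=\lambda_j\prod_iL_i(x)^{h_{ij}}$. The left-hand
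side is holomorphic and nonzero at $x^*=g(z^*)$. Suppose that $L_i(x^*)=0$, and pick $j$ with
$h_{ij}\ne0$. Then the right-hand side has a zero or a pole along the hyperplane $\{L_i=0\}$,
which passes through $x^*$. This is a contradiction.
\end{proof}

For $k=2,\ldots,r$, we intersect $\{f=1\}$ with the plane on which all variables except $z_1$
and $z_k$ equal $1$. Since $\partial f/\partial z_1$ is positive at $\one$, the intersection is
a smooth curve near $\one$. Its irreducible component through $\one$ lies in $Z$. The tangent
lines of these $d$ curves span the tangent space of $Z$ at $\one$.

Let $\Gamma_k$ be the smooth projective model of the $k$th curve. Its equation divides a
polynomial of bidegree at most $(A,A)$. So $z_1$ and $z_k$ have degree at most $A$ as rational
functions on $\Gamma_k$. Together they have at most $4A$ zeros and poles. The function $B$ is
not identically zero on $\Gamma_k$. It has at most $2A^2$ poles, counted with multiplicity, and
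hence at most $2A^2$ zeros. Let $S_k\subset\Gamma_k$ consist of the zeros and poles of $z_1$ and
$z_k$ and the zeros of $B$. Then $|S_k|\le2A^2+4A$. By the Claim, no $F_i$ has a zero or a pole
outside $S_k$.

Taking the divisor of $\prod_iF_i^{a_i}$ on each $\Gamma_k$ defines a homomorphism
\[
\Bigl\{a\in\ZZ^m:\sum_ia_i=0\Bigr\}\,\longrightarrow\,\bigoplus_{k=2}^r\ZZ^{S_k}.
\]
Let $a$ be in its kernel. Then $\prod_iF_i^{a_i}$ is constant on each $\Gamma_k$, so its
restriction to $Z$ has a critical point at $\one$. By (\ref{eq:F}), the function
$\prod_i\ell_i^{a_i}$ has a critical point at $u^0$. Our choice of $u^0$ forces $a=0$. So the
homomorphism is injective, and $m-1\le d\,(2A^2+4A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (1) holds, and let $(H,\lambda)$ be a minimal Horn pair as in
Proposition~\ref{prop:dms}. If $m=0$, then $\M$ is a point and (2) is clear. Otherwise we apply
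Proposition~\ref{prop:rows} to each block in Lemma~\ref{lem:blocks}. There are at most $d$
blocks, and $A+1\le(n+1)^3$. Hence
\[
m\,\le\,\sum_\alpha\bigl(1+d_\alpha(2A^2+4A)\bigr)\,\le\,2d\,(A+1)^2\,\le\,2d\,(n+1)^6 .
\]
Lemma~\ref{lem:small} now gives $\deg\varphi\le Wm\le d\,(n+1)^8$. This proves (2). Next, (2)
implies (3), because $d\le n$ and the entries of $H$ are bounded by $\deg\varphi$. Finally,
Proposition~\ref{prop:dms} shows that (3) implies (1) and that $\Phi=\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Changing $\lambda$ in (\ref{eq:horn}) rescales the coordinates of the image. So each
$H\in\mathcal H_n$ contributes one variety up to rescaling. That variety is the closure of the
image of a general $\PP^d\subset\PP^n$ under a map given by forms of degree $\deg\varphi$.
B\'ezout's theorem gives $\deg\M\le(\deg\varphi)^d\le(n+1)^{9d}$. The lower bound is in
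Example~\ref{ex:nested}.
\end{proof}

\section{Curves with Rational MLE}\label{sec:curves}

For $d=1$, the Horn pair is primitive by Lemma~\ref{lem:blocks}, so $H$ has rank two. The Horn
map factors through $\PP^1$, which it maps birationally onto the curve by (\ref{eq:gauss}). It
follows that $\deg\M=\deg\Phi$. The $m$ rows correspond to the points of $\PP^1$ at which some
coordinate has a zero or a pole.

The curves in \cite{BiM,ANO} are those with $m=3$. In \cite{BiM}, critical points are counted on
the parameter line, so a cusp is a critical point for all data. However, a cusp outside the
simplex does not prevent the MLE from being rational. One such curve is \cite[Example~4]{DMS}.
It is the first member of an infinite family.

\begin{example}[$m=4$]\label{ex:cusp}
Fix $n\ge3$ and set $k=n-1$. Consider the rational functions
\[
X(\tau)=\frac1{(1+\tau/k)^k(1+k\tau)},\qquad Y(\tau)=X(1/\tau),\qquad
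v(\tau)=\frac{\tau}{(1+\tau/k)(1+k\tau)} .
\]
The function $v$ generates the field of invariants of $\tau\mapsto1/\tau$. Comparing poles, we
see that $X+Y$ is a polynomial in $v$ of degree $k$. Evaluating at $\tau=0$ gives its constant
term, so
\[
X+Y+c_1v+c_2v^2+\cdots+c_kv^k\,=\,1 .
\]
We show that all $c_i$ are positive. Since $Y=O(v^{k+1})$ at $\tau=0$, the $-c_i$ are Taylor
coefficients of $X$ as a function of $v$. Lagrange inversion gives $c_1=k+1$. For $i\ge2$ and
$e=k+1-i$, it gives
\[
\frac{i\,c_i}{k^{i-1}}\,=\,\sum_{j\ge0}\frac{(-1)^j}{k^{2j}}\binom{i-1}{j}\binom{e+j-1}{j}
\,+\,\sum_{j\ge1}\frac{(-1)^j}{k^{2j-1}}\binom{i-2}{j-1}\binom{e+j-2}{j}.
\]
In both alternating sums the terms decrease in absolute value, because $(i-1)+e=k$. Hence the
right-hand side is at least $1-(i-1)e/k^2-(e-1)/k=(1-e/k)^2+1/k>0$.

Now take data $(u_X,u_Y,u_1,\ldots,u_k)$, and substitute $\tau=t/s$, where
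\[
s=(k+1)u_X+\sum_ii\,u_i\qquad\text{and}\qquad t=(k+1)u_Y+\sum_ii\,u_i .
\]
Then $(X,Y,c_1v,\ldots,c_kv^k)$ is the Horn map of a minimal Horn pair with the four rows
\[
s,\qquad t,\qquad -\frac{ks+t}{k+1},\qquad -\frac{s+kt}{k+1}.
\]
This is a curve in $\Delta_n$ with rational MLE. It has degree $2k=2n-2$ and a cusp at $\tau=-1$.
\end{example}

The next theorem covers all curves. Here $\log$ is the natural logarithm.

\begin{theorem}\label{thm:curves}
Every curve $\M\subset\Delta_n$ with rational MLE satisfies
\[
\deg\M\,=\,\deg\Phi\,\le\,\binom{n+1}{2}\cdot\min\{\,n,\ 3+30\log n\,\}.
\]
\end{theorem}

The proof uses two polygons from the theory of discriminants in codimension two. These are the
Newton polygon \cite{DS} and the coamoeba polygon of Nilsson and Passare \cite{NP}.

\begin{proof}
Write $D=\deg\Phi$ and $l=m-2$. By Lemma~\ref{lem:small} we have $D\le Wl$, so we must bound $l$.

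Let $v_j$ be the image of the $j$th unit vector in the plane $\RR^{n+1}/\ker H$, and let $P$ be
the convex hull of $0,v_0,\ldots,v_n$. At the point of $\PP^1$ where $\ell_i$ vanishes,
$\varphi_j$ has order $\ell_i(v_j)$. In the relation $\sum_j\varphi_j-1=0$ we collect the terms
with the same $v_j$, counting $-1$ as a term for the origin. By positivity, none of the
collected terms is zero. The smallest order must be attained twice. Hence each row is an inner
normal of an edge of $P$. Since $P$ has at most $n+2$ edges, we get $l\le n$. In particular,
$D\le n^3$.

The sum of the positive rows is positive on every nonzero $v_j$, so $0$ is a vertex of $P$. Each
positive row is normal to one of the two edges at $0$. Thus it spans an extreme ray of the cone
dual to the $v_j$. The negatives of the negative rows lie in that cone, and they add up to the
sum of the positive rows. By minimality there must be exactly two positive rows, say $s$ and
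$t$. The others are $-(\alpha_ks+\beta_kt)$ for $k=1,\ldots,l$, where
\[
\alpha_k,\beta_k>0,\qquad \sum_k\alpha_k=\sum_k\beta_k=1,\qquad
\alpha_1/\beta_1<\cdots<\alpha_l/\beta_l .
\]
Put $s_j=s(v_j)$ and $t_j=t(v_j)$. All numbers $\alpha_ks_j+\beta_kt_j$ are integers. Choosing
$j$ with $t_j=0<s_j\le D$ shows that $\alpha_k\ge1/D$. In the same way, $\beta_k\ge1/D$.

Let $e_k=(\alpha_k,-\beta_k)$ and $(x_k,y_k)=(0,1)+e_1+\cdots+e_k$. Let $\Omega$ be the
non-convex polygon with vertices $(0,0)$, $(x_0,y_0)=(0,1)$, $(x_1,y_1),\ldots,(x_l,y_l)=(1,0)$.
When $l=1$ it is a triangle.

\begin{claim}
No interior point $(x,y)$ of $\Omega$ satisfies $yt_j-xs_j\in2\ZZ$ for all $j$.
\end{claim}

\begin{proof}[Proof of Claim]
In the coordinate $\tau=t/s$, the function $\varphi_j$ is a positive multiple of
$\tau^{t_j}\prod_k(\alpha_k+\beta_k\tau)^{-\alpha_ks_j-\beta_kt_j}$. For $\tau$ in the upper
half-plane, let $\theta_0=\arg\tau$ and $\theta_k=\arg(\alpha_k+\beta_k\tau)$, taken in
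$[0,\pi]$. Set
\[
(x(\tau),y(\tau))\,=\,\frac1\pi\Bigl(\sum_k\alpha_k\theta_k,\ \theta_0-\sum_k\beta_k\theta_k\Bigr).
\]
Then $\varphi_j(\tau)$ has argument $\pi(y(\tau)t_j-x(\tau)s_j)$.

Move $\tau$ along the real axis from right to left. Pass above the points
$0,-\alpha_1/\beta_1,\ldots,-\alpha_l/\beta_l$ on small semicircles, and return on a large
semicircle. On the real segments, $(x(\tau),y(\tau))$ rests at the vertices of $\Omega$. On the
semicircles it converges uniformly to the successive edges of $\Omega$, as the radii tend to $0$
and $\infty$. So the image loop eventually winds once around any given interior point of
$\Omega$. That point therefore equals $(x(\tau),y(\tau))$ for some non-real $\tau$.

If the point violated the Claim, then $\varphi(\tau)$ would be a positive real vector. By
(\ref{eq:gauss}) we would have $\tau=t(\varphi(\tau))/s(\varphi(\tau))>0$, a contradiction.
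\end{proof}

Let $1\le k\le l-3$. Suppose that $x_{k+2}<\frac32x_k$ and $y_k<\frac32y_{k+2}$. The
parallelogram spanned by $2e_{k+1}$ and $2e_{k+2}$ then has width less than $x_k$ and height
less than $y_{k+2}$. So a translate of it fits in the open rectangle $(0,x_k)\times(0,y_{k+2})$,
which lies inside $\Omega$. That translate contains a point of the lattice
$2\ZZ e_{k+1}+2\ZZ e_{k+2}$, contrary to the Claim. Since $x_k$ increases and $y_k$ decreases
with $k$, we conclude that
\[
x_{k+2}/y_{k+2}\,\ge\,\tfrac32\cdot x_k/y_k .
\]
For $1\le k\le l-1$, the ratio $x_k/y_k$ lies between $\alpha_1\ge1/D$ and $1/\beta_l\le D$.
Hence $(3/2)^{(l-3)/2}\le D^2\le n^6$, which implies $l\le3+30\log n$.
\end{proof}

Our general bounds fall short of the best examples. The largest degree of a rational MLE on
$n+1$ states lies between $2n-1$ and $(n+1)^9$. Theorem~\ref{thm:floret} and
Example~\ref{ex:cusp} suggest that the lower value is the correct one, but we have neither a
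proof nor a counterexample.

\begin{problem}
Does every model of dimension $d\ge1$ in $\Delta_n$ with rational MLE satisfy
$\deg\Phi\le2n-d$?
\end{problem}

This is open already for curves with $m\ge4$. There, most of the loss comes from the quadratic
constant $W$ in (\ref{eq:BM}). A linear constant, in the spirit of the $n$-conjecture of Browkin
and Brzezi\'nski \cite{BB}, would improve Theorem~\ref{thm:curves} to $O(n\log n)$.

\begin{thebibliography}{99}
\small

\bibitem{ANO} C.~Am\'endola, V.~D.~Nguyen and J.~Oldekop:
One-dimensional discrete models of maximum likelihood degree one, arXiv:2507.18686.

\bibitem{BiM} A.~Bik and O.~Marigliano:
Classifying one-dimensional discrete models with maximum likelihood degree one, arXiv:2205.09547.

\bibitem{BB} J.~Browkin and J.~Brzezi\'nski:
Some remarks on the $abc$-conjecture, \emph{Math. Comp.} {\bf 62} (1994) 931--939.

\bibitem{BrM} W.~D.~Brownawell and D.~W.~Masser:
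Vanishing sums in function fields, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf 100} (1986) 427--434.

\bibitem{CC} R.~Curran and E.~Cattani:
Restriction of $A$-discriminants and dual defect toric varieties,
\emph{J. Symbolic Comput.} {\bf 42} (2007) 115--135.

\bibitem{DA} J.~P.~D'Angelo:
Polynomial proper maps between balls, \emph{Duke Math. J.} {\bf 57} (1988) 211--219.

\bibitem{DKR} J.~P.~D'Angelo, \v S.~Kos and E.~Riehl:
A sharp bound for the degree of proper monomial mappings between balls,
\emph{J. Geom. Anal.} {\bf 13} (2003) 581--593.

\bibitem{DDPS} I.~Davies, E.~Duarte, I.~Portakal and M.-\c S.~Sorea:
Families of polytopes with rational linear precision in higher dimensions, arXiv:2109.08151.

\bibitem{DS} A.~Dickenstein and B.~Sturmfels:
Elimination theory in codimension two, \emph{J. Symbolic Comput.} {\bf 34} (2002) 119--135.

\bibitem{DLL} E.~Duarte, F.~Lazzeri, B.~Li, L.~Piazza, B.~Reinke and N.~Wolf:
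Maximum likelihood degrees of 3D polytopes built from polygons of ML degree one, arXiv:2611.20286.

\bibitem{DMS} E.~Duarte, O.~Marigliano and B.~Sturmfels:
Discrete statistical models with rational maximum likelihood estimator,
\emph{Bernoulli} {\bf 27} (2021) 135--154. Numbering as in arXiv:1903.06110.

\bibitem{FI} K.~Furukawa and A.~Ito:
A combinatorial description of dual defects of toric varieties, arXiv:1605.05801.

\bibitem{Huh} J.~Huh:
Varieties with maximum likelihood degree one, \emph{J. Algebr. Stat.} {\bf 5} (2014) 1--17.

\bibitem{Kap} M.~M.~Kapranov:
A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map,
\emph{Math. Ann.} {\bf 290} (1991) 277--285.

\bibitem{LeP} J.~Lebl and H.~Peters:
Polynomials constant on a hyperplane and CR maps of spheres,
\emph{Illinois J. Math.} {\bf 56} (2012) 155--175.

\bibitem{Lov} L.~Lov\'asz:
Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys},
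Academic Press, 1977, 45--86.

\bibitem{LoP} B.~Lovitz and F.~Petrov:
A generalization of Kruskal's theorem on tensor decomposition,
\emph{Forum Math. Sigma} {\bf 11} (2023) e27.

\bibitem{NP} L.~Nilsson and M.~Passare:
Discriminant coamoebas in dimension two, \emph{J. Commut. Algebra} {\bf 2} (2010) 447--471.

\bibitem{Vol} J.~F.~Voloch:
Diagonal equations over function fields, \emph{Bol. Soc. Brasil. Mat.} {\bf 16} (1985) 29--39.

\end{thebibliography}
\end{document}
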